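\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\A}{\mathcal{L}}
\newcommand{\AI}{\mathcal{L}^{-1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\LP}{\mathrm{L}^1_{\Phi_1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$~\textsc{Step #1. }\textit{#2 }}

\begin{document}

\title{\textbf{A Short Proof of the Global Harnack Principle\\ for Fractional Porous Medium Equations\\ on Bounded Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

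\begin{abstract}
We give a short, self-contained proof of the global Harnack principle of Bonforte and V\'azquez for $\partial_tu+\A(u^m)=0$, where $m>1$ and $\A=(-\Delta_\Omega)^s$, $0<s\le1$, is the spectral fractional Laplacian of a bounded domain. We obtain universal constants and the explicit waiting time, for all nonnegative data in the weighted $\LL^1$ space. One integration against a barrier gives the upper bound. The lower bound rests on differentiating $(\AI u)^{1/m}$ in time. No iteration, smoothing effect or pointwise upper bound for the Green function is needed. The proof covers every dimension and the range $2s>1-1/m$. This is the whole range in which the principle is true: we show that both of its inequalities fail otherwise.
\end{abstract}

\section{Introduction}

Degenerate diffusion in a bounded domain forgets its initial data: after a finite time, all nontrivial nonnegative solutions are comparable up to the boundary. This paper is concerned with the quantitative form of that fact for the equation
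\begin{equation}\label{eq}
\partial_tu+\A(u^m)=0\qquad\mbox{in }(0,\infty)\times\Omega\,.
\end{equation}
Here $\Omega\subset\RR^N$, $N\ge1$, is a bounded $C^{1,1}$ domain, $m>1$, and $\A=(-\Delta_\Omega)^s$, $0<s\le1$, is a spectral power of the Dirichlet Laplacian, with first eigenfunction $\Phi_1>0$.

\medskip
\noindent{\sc The main result.} We prove the following theorem of Bonforte and V\'azquez \cite[Theorems 5.2, 7.1 and 8.1]{BV}. Their class $\mathcal S$ of weak dual solutions is recalled in Section \ref{sec.prelim}. A constant is called universal if it depends only on $N,m,s$ and $\Omega$.

\begin{thm}[Global Harnack principle]\label{thm.main}
Let $2s>1-1/m$. There are universal constants $H_0,H_1,L_0>0$ such that every $u\in\mathcal S$ with initial datum $0\le u_0\in\LP(\Omega)$, $u_0\not\equiv0$, satisfies
\begin{equation}\label{GHP}
H_0\,\frac{\Phi_1^{1/m}}{t^{1/(m-1)}}\le u(t)\le H_1\,\frac{\Phi_1^{1/m}}{t^{1/(m-1)}}
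\quad\mbox{in $\Omega$, for all }\ t\ge t_*=\frac{L_0}{\left(\int_\Omega u_0\Phi_1\dx\right)^{m-1}}\,.
\end{equation}
The upper bound holds for all $t>0$.
\end{thm}

The condition $2s>1-1/m$, which is automatic for $s\ge1/2$, does not appear in the 2013 statement of \cite{BV}. It cannot be omitted, as Bonforte, Figalli and V\'azquez found in \cite{BFV}. To make clear that nothing true has been given up, we check in Theorem \ref{thm.sharp} that each of the two inequalities in \eqref{GHP} is false when $2s\le1-1/m$.

\medskip
\noindent{\sc Earlier proofs.} The scheme of \cite{BV} has been corrected and extended to other operators and nonlinearities in \cite{BV2,BFV,BFVe,BF}. See also \cite{BFR} for the restricted fractional Laplacian. The scheme has two long parts. For the upper bound, one proves that $u(t)$ is bounded, estimates integrals of the Green function near $\partial\Omega$, and improves the boundary exponent by iteration. For the lower bound, one must know that the weighted mass $\int_\Omega u\Phi_1\dx$ is not lost too early. This is deduced from a weighted $\LL^1$--$\LL^\infty$ smoothing effect, which depends in turn on the precise singularity of the Green function.

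Comparison with separable solutions, in the tradition of Aronson and Peletier \cite{AP}, is another source of two-sided bounds. It is used in \cite{HJX} for stable operators and data that already have the right boundary behaviour. It requires an elliptic existence theory, and does not by itself give a waiting time that depends only on the weighted mass.

\medskip
\noindent{\sc The method.} We start, as in \cite{BV}, from two relations for the potential $U=\AI u$:
\[
\partial_tU=-u^m\,,\qquad (m-1)\,t\,u^m\le U\,.
\]
Each of the two long parts is then replaced by a few lines.

(i) At a fixed time, the second relation is a sublinear integral inequality for $u(t)$, and a multiple $w$ of $\Phi_1^{1/m}$ satisfies the opposite inequality. Testing the difference against $w$ gives $u(t)\le w$ (Lemma \ref{lem.comp}). We do not need to know beforehand that $u(t)$ is bounded.

(ii) Together, the two relations give $-\partial_tU^{1/m}\le C\,t^{\frac1m-1}u$. The right-hand side is linear in $u$, and its time factor is integrable at $t=0$. This controls the loss of weighted mass (Proposition \ref{prop.mass}).

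As a result, the only estimates we need on the operator are the two in Lemma \ref{lem.green}. We prove them in the Appendix from textbook properties of the heat equation, so no estimate is quoted from the papers above.

\medskip
\noindent{\sc Borrowed ideas.} The use of the potential goes back to Pierre \cite{Pierre}, and the monotonicity in time to B\'enilan and Crandall \cite{BC}. The pointwise estimates of Section \ref{sec.first} and the concluding argument of Section \ref{sec.lower} are those of \cite{BV}. Lemma \ref{lem.comp} is an integral version of the cross multiplication used for sublinear elliptic equations in \cite{BO,BK}, and is close to Schur's test; see \cite{QV} for the relation between that test and sublinear integral inequalities. Our contribution is the use of this lemma in place of the iteration, together with observation (ii), which we have not met in the literature.

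\section{Preliminaries}\label{sec.prelim}

Throughout we write
\[
\alpha=\frac1{m-1}\,,\qquad\mbox{so that}\quad m\alpha=\alpha+1\,,
\]
and $\LP=\LL^1(\Omega,\Phi_1\dx)$. Inequalities between functions of $x$ are meant almost everywhere. Since the bounds in \eqref{GHP} are continuous, they then hold at every point if $u(t,x)$ is defined as the upper limit of the averages of $u(t)$ over small balls centred at $x$.

\subsection{The operator and its inverse}

Let $0<\mu_1<\mu_2\le\dots$ be the Dirichlet eigenvalues of $-\Delta$ in $\Omega$, with orthonormal eigenfunctions $\Phi_j$, and put $\lambda_1=\mu_1^s$. Let $P_t$ be the Dirichlet heat semigroup and $p_t(x,y)$ its kernel. The inverse of $\A$ is
\begin{equation}\label{green}
\AI f(x)=\frac1{\Gamma(s)}\int_0^\infty P_tf(x)\,t^{s-1}\dt=\int_\Omega G(x,y)f(y)\dy\,.
\end{equation}
The Green function $G$ is symmetric and nonnegative, and $\AI\Phi_1=\lambda_1^{-1}\Phi_1$. By Tonelli's theorem,
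\begin{equation}\label{sym}
\int_\Omega(\AI f)\,\Phi_1\dx=\frac1{\lambda_1}\int_\Omega f\,\Phi_1\dx\qquad\mbox{for all }f\ge0\,.
\end{equation}
In particular, $\AI$ is bounded on $\LP$. The next lemma is proved in the Appendix.

\begin{lem}[Linear estimates]\label{lem.green}
There is a universal $c_0>0$ such that
\begin{equation}\tag{G1}\label{G1}
G(x,y)\ge c_0\,\Phi_1(x)\Phi_1(y)\,.
\end{equation}
If $2s>1-1/m$, there is a universal $c_1>0$ such that
\begin{equation}\tag{G2}\label{G2}
\AI\big(\Phi_1^{1/m}\big)\le c_1\Phi_1\,.
\end{equation}
If $2s\le1-1/m$, then $\AI(\Phi_1^{1/m})/\Phi_1\to\infty$ at $\partial\Omega$.
\end{lem}

\subsection{The class of solutions}

\begin{defn}\label{def.sol}
A function $u\ge0$ is a weak dual solution of \eqref{eq} with datum $u_0$ if $u\in C([0,\infty):\LP)$, $u(0)=u_0$, $u^m\in\LL^1((0,T):\LP)$ for all $T>0$, and
\begin{equation}\label{wds}
\int_0^\infty\!\!\int_\Omega(\AI u)\,\partial_t\psi\dx\dt=\int_0^\infty\!\!\int_\Omega u^m\psi\dx\dt
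\end{equation}
whenever $\psi/\Phi_1\in C^1_c((0,\infty):\LL^\infty(\Omega))$. We denote by $\mathcal S$ any family of such solutions in which ordered data give ordered solutions, and which is invariant under the scalings $u(t,x)\mapsto k^\alpha u(kt,x)$, $k>0$.
\end{defn}

The definition in \cite{BV} also asks that $u(t)\in\LL^p(\Omega)$ with $p>N/2s$; Theorem \ref{thm.main} does not need this. Our estimates are a priori. For the existence of such a family, with a solution for each datum, see \cite{DPQRV,BV,BV2}.

From now on we fix $u\in\mathcal S$ with $u_0\not\equiv0$, and set
\[
U(t)=\AI u(t)\,,\qquad M(t)=\int_\Omega u(t)\,\Phi_1\dx\,,\qquad M_0=M(0)>0\,.
\]
By \eqref{sym} and \eqref{G1}, for all $t\ge0$,
\begin{equation}\label{UM}
\int_\Omega U(t)\,\Phi_1\dx=\frac{M(t)}{\lambda_1}\,,\qquad U(t)\ge c_0M(t)\,\Phi_1\,.
\end{equation}

\section{First pointwise estimates}\label{sec.first}

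\begin{prop}\label{prop.first}
For $0\le t_0\le t$ we have
\begin{equation}\label{dual}
U(t_0)-U(t)=\int_{t_0}^tu^m(\tau)\rd\tau\,.
\end{equation}
In particular, $U$ and $M$ are nonincreasing in time. For $0<t_0\le t$ we also have
\begin{align}
u^m(t)&\le\frac\alpha t\,U(t)\,,\label{sub}\\
U(t_0)-U(t)&\le\frac{t^{m\alpha}}{\alpha\,t_0^{\alpha}}\,u^m(t)\,.\label{super}
\end{align}
\end{prop}

\noindent{\sl Proof.~}Take $\psi=\eta(t)\chi_E(x)\Phi_1(x)$ in \eqref{wds}, with $E\subset\Omega$ measurable. We find that the continuous function $t\mapsto\int_EU\Phi_1\dx$ has weak derivative $-\int_Eu^m\Phi_1\dx$. Since $E$ is arbitrary, \eqref{dual} follows.

For $k\ge1$ the solution $k^\alpha u(kt)$ has datum $k^\alpha u_0\ge u_0$, so it lies above $u(t)$. This says that $t^\alpha u(t)$ is nondecreasing in $t$. Using \eqref{dual} and $U\ge0$, we get
\[
U(t)\ge\int_t^\infty u^m(\tau)\rd\tau\ge u^m(t)\int_t^\infty\Big(\frac t\tau\Big)^{\alpha+1}\rd\tau=\frac t\alpha\,u^m(t)\,,
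\]
and
\[
U(t_0)-U(t)\le u^m(t)\int_{t_0}^t\Big(\frac t\tau\Big)^{\alpha+1}\rd\tau\le\frac{t^{\alpha+1}}{\alpha\,t_0^\alpha}\,u^m(t)\,.
\]
These are \eqref{sub} and \eqref{super}.\qed

\section{Upper bounds up to the boundary}\label{sec.upper}

The following lemma uses only that $G$ is symmetric and nonnegative.

\begin{lem}[Integral comparison]\label{lem.comp}
Let $k>0$, and let $v,w:\Omega\to[0,\infty)$ be measurable, with $w>0$ and $\int_\Omega v\,w^m\dx<\infty$. If $v^m\le k\AI v$ and $k\AI w\le w^m$, then $v\le w$.
\end{lem}

\noindent{\sl Proof.~}Put $f=(v-w)_+$. Since $v\le w+f$, we have $v^m\le w^m+k\AI f$. Where $f>0$, convexity gives $v^m\ge w^m+mw^{m-1}f$. Hence $mw^{m-1}f\le k\AI f$ in all of $\Omega$. Multiply by $w$ and integrate:
\[
m\int_\Omega f\,w^m\dx\le k\int_\Omega w\,\AI f\dx=k\int_\Omega f\,\AI w\dx\le\int_\Omega f\,w^m\dx<\infty\,.
\]
As $m>1$, this forces $f=0$.\qed

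\begin{thm}[Upper estimate]\label{thm.upper}
Let $2s>1-1/m$ and $H_1=(\alpha c_1)^\alpha$. Then for all $t>0$,
\begin{equation}\label{upper}
u(t)\le H_1\,t^{-\alpha}\,\Phi_1^{1/m}\qquad\mbox{and}\qquad U(t)\le c_1H_1\,t^{-\alpha}\,\Phi_1\,.
\end{equation}
\end{thm}

\noindent{\sl Proof.~}Fix $t$ and let $w=H_1t^{-\alpha}\Phi_1^{1/m}$. By \eqref{G2},
\[
\frac\alpha t\,\AI w\le\alpha c_1H_1\,t^{-\alpha-1}\Phi_1=w^m\,.
\]
Moreover, $\int_\Omega u(t)w^m\dx$ is a multiple of $M(t)$, hence finite. By \eqref{sub}, Lemma \ref{lem.comp} applies with $k=\alpha/t$ and gives $u(t)\le w$. Applying $\AI$ and \eqref{G2} gives the bound for $U$.\qed

\section{A weighted $\LL^1$-estimate}\label{sec.mass}

We show that a fixed fraction of the weighted mass survives for a time of order $M_0^{-(m-1)}$. This holds for all $s$ and $m$, and does not rely on the previous section.

\begin{prop}[Persistence of the weighted mass]\label{prop.mass}
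There are universal constants $\kappa,\tau_0>0$ such that
\begin{equation}\label{mass}
M(t_0)\ge\kappa M_0\qquad\mbox{at the time}\qquad t_0=\tau_0\,M_0^{-(m-1)}\,.
\end{equation}
\end{prop}

\noindent{\sl Proof.~}By \eqref{dual} we may take $U(t,x)=U(0,x)-\int_0^tu^m(\tau,x)\rd\tau$. For a.e.\ $x$ this is a nonnegative, locally absolutely continuous function of $t\ge0$, and by Fubini's theorem \eqref{sub} holds at a.e.\ $(t,x)$. For $\varepsilon>0$ the chain rule therefore gives
\begin{equation}\label{key}
-\partial_t(U+\varepsilon)^{1/m}=\frac um\left(\frac{u^m}{U+\varepsilon}\right)^{1-\frac1m}\le\frac um\Big(\frac\alpha t\Big)^{1-\frac1m}\,.
\end{equation}
Multiply by $\Phi_1$, integrate over $(0,t_0)\times\Omega$, use $M(t)\le M_0$, and let $\varepsilon\to0$. For any $t_0>0$ we obtain
\[
\int_\Omega U(0)^{1/m}\Phi_1\dx\le\int_\Omega U(t_0)^{1/m}\Phi_1\dx+\big(\alpha^{m-1}t_0\big)^{1/m}M_0\,.
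\]
On the left we use the inequality in \eqref{UM}. On the right we use H\"older's inequality and the identity in \eqref{UM}. The result is
\[
a\,M_0^{1/m}\le b\,M(t_0)^{1/m}+\big(\alpha^{m-1}t_0\big)^{1/m}M_0\,,
\]
where $a=c_0^{1/m}\int_\Omega\Phi_1^{1+1/m}\dx$ and $b=\lambda_1^{-1/m}\|\Phi_1\|_{\LL^1(\Omega)}^{1-1/m}$. Choose $\tau_0=\alpha^{1-m}(a/2)^m$ and $t_0$ as in \eqref{mass}. Then the last term equals $\frac a2M_0^{1/m}$, and \eqref{mass} follows with $\kappa=\big(a/(2b)\big)^m$.\qed

\section{Positivity estimates}\label{sec.lower}

\begin{thm}[Lower estimate]\label{thm.lower}
For all $0<s\le1$, $m>1$ and $t>0$ we have
\begin{equation}\label{lower0}
t^{m\alpha}u^m(t)\ge\alpha\,\tau_0^\alpha\left(c_0\kappa\,\Phi_1-\frac{U(t)}{M_0}\right).
\end{equation}
If $2s>1-1/m$, then $u(t)\ge H_0\,t^{-\alpha}\Phi_1^{1/m}$ for all $t\ge L_0M_0^{-(m-1)}$, where
\[
H_0^m=\frac{\alpha\,\tau_0^\alpha c_0\kappa}2\,,\qquad L_0=\left(\frac{2c_1H_1}{c_0\kappa}\right)^{m-1}.
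\]
\end{thm}

\noindent{\sl Proof.~}Let $t_0$ be as in \eqref{mass}, so that $t_0^\alpha=\tau_0^\alpha/M_0$. By \eqref{UM} and \eqref{mass}, $U(t_0)\ge c_0\kappa M_0\Phi_1$. For $t\ge t_0$, inserting this in \eqref{super} gives \eqref{lower0}. For $t<t_0$ the right-hand side of \eqref{lower0} is nonpositive, since $U(t)\ge U(t_0)$.

If $2s>1-1/m$ and $t\ge L_0M_0^{-(m-1)}$, then \eqref{upper} gives $U(t)/M_0\le\frac12c_0\kappa\,\Phi_1$. Hence \eqref{lower0} yields $t^{m\alpha}u^m(t)\ge H_0^m\Phi_1$.\qed

\section{Harnack inequalities and their range of validity}\label{sec.harnack}

\noindent{\sl Proof of Theorem \ref{thm.main}.~}The upper bound is Theorem \ref{thm.upper} and the lower bound is Theorem \ref{thm.lower}. The constants $H_0,H_1,L_0$ are explicit in terms of $m,c_0,c_1,\lambda_1$ and two integrals of $\Phi_1$.\qed

\noindent\textbf{Remark. }The local Harnack inequality of elliptic type in \cite{BV} follows. For $t\ge t_*$ and any ball $B$ with $\overline B\subset\Omega$, \eqref{GHP} gives
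\[
\sup_Bu(t)\le\frac{H_1}{H_0}\left(\frac{\sup_B\Phi_1}{\inf_B\Phi_1}\right)^{1/m}\inf_Bu(t)\,.
\]

We now verify that the restriction on $s$ and $m$ is necessary. The phenomenon was discovered in \cite{BFV}, and so was the role of the small data in part (ii).

\begin{thm}[Optimality of the range]\label{thm.sharp}
Let $2s\le1-1/m$, and let $u\in\mathcal S$ with $u_0\not\equiv0$.
\begin{itemize}
\item[(i)] There is no constant $H$ such that $u(t)\le Ht^{-\alpha}\Phi_1^{1/m}$ for all large $t$.
\item[(ii)] If $u_0\le A\Phi_1$ for some $A>0$, there are no $t,c>0$ such that $u(t)\ge c\,\Phi_1^{1/m}$.
\end{itemize}
\end{thm}

\noindent{\sl Proof.~}By the last assertion of Lemma \ref{lem.green}, the two inequalities
\begin{equation}\label{incomp}
U(t)\le C\Phi_1\,,\qquad u(t)\ge c\,\Phi_1^{1/m}
\end{equation}
cannot hold at the same time $t$, whatever the constants $c,C>0$. In case (ii) the first one always holds, because $U(t)\le U(0)\le A\lambda_1^{-1}\Phi_1$. So the second one never does.

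Suppose that the bound in (i) holds. Then $M(t)\to0$, so $U(t)\to0$ in $\LP$. By \eqref{dual},
\[
U(t)=\int_t^\infty u^m(\tau)\rd\tau\le\alpha^{-1}H^mt^{-\alpha}\Phi_1\qquad\mbox{for large }t\,.
\]
Inserting this in \eqref{lower0}, we get both inequalities in \eqref{incomp} for $t$ large enough, a contradiction.\qed

\section{Appendix: proof of the linear estimates}\label{sec.app}

We prove Lemma \ref{lem.green}. Besides the maximum principle and the eigenfunction expansion, we use two classical facts. First, $0\le p_t\le(4\pi t)^{-N/2}$ and $P_t1\le1$. Second, in a $C^{1,1}$ domain $\Phi_1\in C^\infty(\Omega)\cap C^1(\overline\Omega)$, and $\nabla\Phi_1\ne0$ on $\partial\Omega$ by Hopf's lemma; see \cite{GT}. The conclusions of Steps 1 and 2 are well known, and Step 2 is the argument of Davies and Simon \cite{DS}. Step 4 is needed only for Theorem \ref{thm.sharp}. The letters $c,C$ denote positive universal constants.

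\step{1}{A boundary estimate for the heat equation.}We claim that
\begin{equation}\label{heat}
P_t1\le C_\Omega\,\Phi_1/\sqrt t\qquad\mbox{for all }t>0\,.
\end{equation}
Choose $k,\eta>0$ such that $2k|\nabla\Phi_1|\ge1$ where $\Phi_1<\eta$. Let $z=k\Phi_1/\sqrt t$ and $E(z)=\frac2{\sqrt\pi}\int_0^z\ee^{-r^2}\rd r$. Since $E''=-2zE'$,
\[
(\partial_t-\Delta)E(z)=zE'(z)\left(\mu_1+\frac{4k^2|\nabla\Phi_1|^2-1}{2t}\right).
\]
This is nonnegative where $\Phi_1<\eta$. Elsewhere it is at least $-k\,t^{-3/2}\ee^{-k^2\eta^2/t}\Phi_1\ge-C\Phi_1$. Thus $B=E(z)+C\mu_1^{-1}\Phi_1$ is a nonnegative supersolution of the heat equation, and $E(z)\to1$ locally uniformly in $\Omega$ as $t\to0$. The maximum principle gives $P_tf\le B$ for all $f\in C_c(\Omega)$ with $0\le f\le1$, hence $P_t1\le B$. Since $E(z)\le2z$, this proves \eqref{heat} for $t\le1$. For $t>1$, use $P_t1=P_{t-1}P_11\le C\ee^{-\mu_1(t-1)}\Phi_1$.

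\step{2}{Proof of \eqref{G1}.}By the semigroup law and \eqref{heat},
\[
p_3(x,y)\le(4\pi)^{-N/2}\,P_11(x)\,P_11(y)\le C\,\Phi_1(x)\Phi_1(y)\,.
\]
Apply the Cauchy--Schwarz inequality to the terms $j\ge2$ of $p_t(x,y)=\sum_j\ee^{-\mu_jt}\Phi_j(x)\Phi_j(y)$. For $t\ge3$ it gives
\[
\big|p_t(x,y)-\ee^{-\mu_1t}\Phi_1(x)\Phi_1(y)\big|\le\ee^{-\mu_2(t-3)}\sqrt{p_3(x,x)\,p_3(y,y)}\le C\ee^{-\mu_2t}\Phi_1(x)\Phi_1(y)\,.
\]
As $\mu_2>\mu_1$, we have $p_t(x,y)\ge\frac12\ee^{-\mu_1t}\Phi_1(x)\Phi_1(y)$ for all $t$ beyond a universal time. Integration in \eqref{green} gives \eqref{G1}.

\step{3}{Proof of \eqref{G2}.}Let $\theta=1/m$. By H\"older's inequality and \eqref{heat},
\begin{equation}\label{holder}
P_t(\Phi_1^\theta)\le(P_t\Phi_1)^\theta(P_t1)^{1-\theta}\le C_\Omega^{1-\theta}\,\ee^{-\theta\mu_1t}\,t^{-\frac{1-\theta}2}\,\Phi_1\,.
\end{equation}
The right-hand side is integrable against $t^{s-1}\dt$ when $2s>1-\theta$, and \eqref{G2} follows from \eqref{green}.

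\step{4}{Failure of \eqref{G2} when $2s\le1-\theta$.}The function $\Phi_1^2\in H^1_0(\Omega)$ has a bounded Laplacian, namely $2|\nabla\Phi_1|^2-2\mu_1\Phi_1^2$. Hence, by \eqref{heat},
\[
P_t(\Phi_1^2)\le\Phi_1^2+C\int_0^tP_\tau1\rd\tau\le C\,\Phi_1\big(\Phi_1+\sqrt t\big)\,.
\]
H\"older's inequality gives $(P_t\Phi_1)^{2-\theta}\le P_t(\Phi_1^\theta)\,\big(P_t(\Phi_1^2)\big)^{1-\theta}$. So $P_t(\Phi_1^\theta)\ge c\,\Phi_1(\Phi_1+\sqrt t)^{\theta-1}$ for $t\le1$, and
\[
\frac{\AI(\Phi_1^\theta)}{\Phi_1}\ge c\int_0^1\frac{t^{s-1}\dt}{(\Phi_1+\sqrt t)^{1-\theta}}\,.
\]
If $2s\le1-\theta$, the integral tends to infinity as $\Phi_1\to0$, by monotone convergence.\qed

\section{Comments and extensions}

\noindent$\bullet$ {\sc Other operators.} The proof of Theorem \ref{thm.main} applies to any symmetric kernel with a bounded positive eigenfunction $\Phi_1$ for which \eqref{G1} and \eqref{G2} hold. The usual hypothesis in \cite{BV2,BFV,BF} is that, for some $\gamma\in(0,1]$, one has $\Phi_1\asymp\delta^\gamma$ and
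\[
c\,\delta(x)^\gamma\delta(y)^\gamma\le G(x,y)\le\frac C{r^{N-2s}}\Big(1\wedge\frac{\delta(x)}r\Big)^\gamma\Big(1\wedge\frac{\delta(y)}r\Big)^\gamma\,.
\]
Here $r=|x-y|$, $\delta$ is the distance to $\partial\Omega$, and $\wedge$ denotes the minimum. The Type II estimates of \cite{BV} are the case $\gamma=1$. The lower bound is \eqref{G1}. From the upper bound and $\delta(y)\le2\max\{\delta(x),r\}$ we get
\[
G(x,y)\,\delta(y)^{\gamma/m}\le C\,\delta(x)^\gamma\,r^{2s-\gamma(1-1/m)-N}\,.
\]
Integrating in $y$ gives \eqref{G2} when $2s>\gamma(1-1/m)$. For symmetric kernels we thus recover \eqref{GHP} in the range obtained in \cite{BFV}. This includes the restricted fractional Laplacian with $N>2s$, where $\gamma=s$, for every $m>1$.

\medskip
\noindent$\bullet$ {\sc Upper bounds when $2s\le1-1/m$.} Lemma \ref{lem.comp} also yields the corrected upper estimates of \cite{BFV}. Assume that $u(t)\in\LL^1(\Omega)$ for $t>0$, as is the case in the class of \cite{BV}. If $\AI(\Phi_1^\theta)\le K\Phi_1^{m\theta}$ for some $\theta\ge0$, the proof of Theorem \ref{thm.upper} gives $u(t)\le(\alpha K/t)^\alpha\Phi_1^\theta$. For $\theta+2s<1$, the first inequality in \eqref{holder} and the bound $P_t1\le1\wedge(C_\Omega\Phi_1/\sqrt t)$ give
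\[
\AI(\Phi_1^\theta)\le\frac{C_\Omega^{2s}}{\Gamma(s)}\left(\frac1s+\frac2{1-\theta-2s}\right)\Phi_1^{\theta+2s}\,.
\]
If $2s<1-1/m$, take $\theta=2s\alpha$. Then $\theta+2s=m\theta<1$, and we obtain $u(t)\le Ct^{-\alpha}\Phi_1^{2s/(m-1)}$. If $2s=1-1/m$, take $\theta=(1-1/n)/m$ with $n=1,2,\dots$, for which $K\le Cn$. Choosing $n=\lceil1+|\log\Phi_1(x)|\rceil$ at each point, we obtain $u(t)\le Ct^{-\alpha}\Phi_1^{1/m}(1+|\log\Phi_1|)^{\alpha}$.

\medskip
\noindent$\bullet$ {\sc What is not covered.} The smoothing effects of \cite{BV} and the small-time lower bounds of \cite{BFR,BFV} are separate results, which we neither use nor reprove. We have relied on the homogeneity of $u^m$. It would be interesting to know whether a variant of \eqref{key} also shortens the proofs for the general nonlinearities of \cite{BF}.

\end{document}
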